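# Computing Optimal Persistent Cycles for an Entire Barcode on Manifold-like Complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a weak $(p+1)$-pseudomanifold, an optimal persistent $p$-cycle for one finite interval can be found by a minimum cut. Dey, Hou and Mandal asked whether all intervals can be handled faster than one at a time. We determine the complexity of this problem. For a filtration with $n$ simplices whose intervals have $L$ distinct birth values, we compute optimal cycles for all finite intervals in $L\cdot n^{1+o(1)}$ time, regardless of the number of intervals. The bound is tight up to subpolynomial factors under the Strong Exponential Time Hypothesis, already for a box in $\mathbb R^3$. If births may move by $\eta$ times the range of the filtration, then $n^{1+o(1)}/\eta$ time suffices, with no loss in weight. For levelset zigzag on meshes of bounded degree, we obtain the optimal sequences of cycles for all intervals of all four types in almost-linear total time. Finally, we show that the manifold-like assumption cannot be relaxed topologically: on every other compact polyhedron, even a single interval is NP-hard to approximate.

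## 1 Introduction

A barcode [15] records when the homological features of a filtered space appear and disappear, but not where they are. Persistent cycles supply the location, and those of least weight describe it most tightly [12, 22]. Finding them is NP-hard in general [8, 12, 13]. The known polynomial-time algorithms that work in every dimension rely on the following structure.

**Definition 1** ([13]). A simplicial complex is a *weak $(p+1)$-pseudomanifold* if every $p$-simplex is a face of at most two $(p+1)$-simplices.

On such a complex with $n$ simplices, Dey, Hou and Mandal [13] reduce the optimal cycle of a finite interval to a minimum cut. Dey, Hou and Pulavarthy [14] extend this to sequences of cycles for levelset zigzag persistence [7]. Both spend $O(n^2)$ time per interval. A barcode can have $\Theta(n)$ intervals, so even with almost-linear maximum flow [6, 9], treating all of them takes $n^{2+o(1)}$ time. Whether the intervals can share this work was left open in [13]. Related work on optimal bounding chains [18, 22] concerns a different objective.

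We show that the cost is governed by the number $L$ of distinct birth values, and not by the number of intervals. Our results are as follows.

- **Ordinary persistence.** Optimal cycles for all finite intervals can be computed in $L\cdot n^{1+o(1)}$ time (Theorem 1). This is almost linear for images with a bounded number of gray levels. Ties in the filtration are resolved optimally. For an arbitrary filtration with values in $[0,1]$, in $n^{1+o(1)}/\eta$ time we find, for every finite interval of length at least $\eta$, a cycle with the exact death, a birth within $\eta$, and at most the optimal weight (Corollary 1).
- **Levelset zigzag.** The optimal sequences of [14] can be computed for the whole barcode in $\mu\cdot n^{1+o(1)}$ time, where $\mu$ is the largest number of interval endpoints at one critical value (Theorem 2). Bounded vertex stars imply bounded $\mu$.
- **A matching lower bound.** For $p\ge2$, time $O((nL)^{1-\varepsilon})$ is impossible under the Strong Exponential Time Hypothesis (SETH). This holds even for checking that given cycles of polylogarithmic size are optimal (Theorem 3).
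- **Other spaces.** If a compact polyhedron has a triangulation that is not a weak $(p+1)$-pseudomanifold, then one interval on triangulations of that space is as hard as the nearest codeword problem (Theorem 4).

Without persistence, minimum cycle bases are related to Gomory–Hu trees [16] of the dual graph [5, 17]. With persistence, each death value imposes its own set of sinks. We handle all death values with $O(\log n)$ Gomory–Hu computations of near-linear size. The special case with one terminal per death value is Kolmogorov's *ordered cuts* problem [19]. He reduced Gomory–Hu trees to that problem and studied divide and conquer on the order. Our reduction goes in the opposite direction.

Our lower bound uses a flow that saturates its source unless two vectors are orthogonal, an idea from the fine-grained study of maximum flow [11, 20]. Theorem 4 combines the use of codes in [8, 13] with the classical observation that three pages suffice to route any graph [4].

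We cover infinite intervals of ordinary persistence only for subcomplexes of a triangulated ball. On general weak pseudomanifolds they are NP-hard for $p\geq2$ [13]. We leave open whether exact births and $(1+\varepsilon)$-approximate weights can be obtained in subquadratic time. The algorithms have not been implemented.

## 2 Preliminaries

### 2.1 Homology and filtrations

The dimension $p\ge1$ is fixed and coefficients are in $\mathbb Z_2$. Chains are sets of simplices, and sums of sets are symmetric differences. Each $p$-simplex has a non-negative integer weight $w$, polynomially bounded in $n$. The weight of a chain is the sum of the weights of its simplices.

A *filtration* of a complex $K$ is a function $\varphi:K\to\mathbb R$ with $\varphi(\sigma)\le\varphi(\tau)$ whenever $\sigma\subseteq\tau$. Ties are allowed. We write $K_a=\varphi^{-1}(-\infty,a]$, and we denote the spaces of $p$-cycles and $p$-boundaries of $K_a$ by $Z_a$ and $B_a$.

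### 2.2 Graph cuts

For a vertex set $S$ of a weighted graph, let $c(S)$ be the total weight of the edges leaving $S$. Counting edges gives

$$c(S\cap X)+c(S\cup X)\le c(S)+c(X),\tag{1}$$

$$c(S\setminus X)+c(X\setminus S)\le c(S)+c(X).\tag{2}$$

In a tree with root $r$, let $D_x$ consist of $x$ and its descendants. Every vertex set $S$ avoiding $r$ satisfies

$$S=\sum\{D_x:\ \text{exactly one of $x$ and its parent lies in }S\}.\tag{3}$$

A *Gomory–Hu tree* of a graph is a rooted tree on its vertices in which each $D_x$, $x\ne r$, is a minimum cut between $x$ and its parent. Suppose $y$ minimizes $c(D_y)$ among the non-root vertices on the path from $x$ to $r$. Then $D_y$ is a minimum $x$–$r$ cut, because any such cut separates the ends of some edge of that path.

We use two published results. For a graph with $m$ edges and polynomially bounded integer weights, both a minimum $s$–$t$ cut [6, 9] and a Gomory–Hu tree [1, 2] can be computed deterministically in $m^{1+o(1)}$ time.

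### 2.3 Dual graphs

The *dual graph* $G$ of a weak $(p+1)$-pseudomanifold has a vertex for each $(p+1)$-simplex and an extra vertex $\infty$. A $p$-simplex with two cofaces gives an edge between them. A $p$-simplex with one coface gives an edge from that coface to $\infty$. Vertices and edges inherit $\varphi$ and $w$, and $\varphi(\infty)=\infty$. For a vertex set $S$ avoiding $\infty$, the boundary $\partial S$ is the set of edges leaving $S$, so $w(\partial S)=c(S)$.

For ordinary persistence we make $G$ connected. In each component not containing $\infty$, we merge one vertex of largest $\varphi$ into $\infty$. The boundary of that simplex equals the boundary of the rest of its component, so no space $B_a$ is lost. Afterwards $S\mapsto\partial S$ is injective, and

$$B_a=\{\partial S:\ \varphi(v)\le a\text{ for all }v\in S\}.$$

## 3 Problem statement

### 3.1 Optimal persistent bases

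For a value $a$ of $\varphi$, let $a^-$ be the preceding value, or $-\infty$ if there is none. For values $b$ and $d$, put

$$U(b,d)=Z_b\cap B_d,\qquad Q(b,d)=U(b,d)\big/\big(U(b^-,d)+U(b,d^-)\big).$$

For $b<d$, the multiplicity of $[b,d)$ in the barcode is $\dim Q(b,d)$.

**Definition 2.** A *set of persistent cycles* for $[b,d)$ is a subset of $U(b,d)$ that maps bijectively to a basis of $Q(b,d)$. It is *optimal* if, for every $\lambda$, its members of weight at most $\lambda$ span the same subspace of $Q(b,d)$ as all cycles in $U(b,d)$ of weight at most $\lambda$. An *optimal persistent basis* consists of an optimal set for each finite interval.

When sorted by weight, an optimal set is termwise no heavier than any other set of persistent cycles. In particular it has the least total weight.

Section 7 shows that these sets are exactly the generators of interval decompositions. It also shows that, for injective $\varphi$, Definition 2 asks for the minimal persistent cycle of each interval in the sense of [13].

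**Remark 1.** If $K$ is a subcomplex of a triangulated $(p+1)$-ball, as for images and alpha complexes, we can add the rest of the ball at one last value. Infinite intervals then become finite and keep the same cycles.

### 3.2 Levelset persistent cycles

We recall the setting of [14]. A generic PL function $f$ on $K$ has $p$-th critical values $\alpha_1<\dots<\alpha_m$, and $\alpha_0=-\infty$, $\alpha_{m+1}=\infty$. It is assumed that the range of $f$ on any simplex contains at most one critical value.

Let $R_i$ be the subcomplex of simplices with range inside $(\alpha_i,\alpha_{i+1})$. Let $\Delta_i$ be the set of simplices whose range contains $\alpha_i$. These sets partition $K$, and $C_i=R_{i-1}\cup\Delta_i\cup R_i$ is a subcomplex. Cofaces of a simplex in $\Delta_i$ lie in $\Delta_i$. Cofaces of a simplex in $R_i$ lie in $\Delta_i\cup R_i\cup\Delta_{i+1}$.

An interval has endpoints $\alpha_b\le\alpha_d$, each open or closed, and $b=d$ only if both are closed. The simplex-wise filtration of [14] attaches to the birth end a subcomplex $E\subseteq C_b$ and a simplex $\sigma\in E$.

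- At a closed birth, $\sigma$ is the creating $p$-simplex and $E$ is the complex just after its insertion. Here $f\le\alpha_b$ on $E$ [14, Proposition 1].
- At an open birth, $\sigma\notin R_b$ is the $(p+1)$-simplex whose deletion creates the interval, and $E\supseteq R_b$ is the complex just before the deletion.

The death end has symmetric data $E'\subseteq C_d$ and $\sigma'$.

**Definition 3** ([14]). *Levelset persistent cycles* for the interval are $p$-cycles $z_{b-1},\dots,z_d$, with $z_i\subseteq R_i$ for $b\le i<d$, for which there are chains $A_i\subseteq C_i$, $b\le i\le d$, satisfying:

1. $\partial A_i=z_{i-1}+z_i$ for all $i$;
2. $\sigma\in z_{b-1}\subseteq E$ at a closed birth, while $z_{b-1}=0$ and $\sigma\in A_b\subseteq E$ at an open birth;
3. the symmetric conditions for $z_d$, $A_d$, $E'$ and $\sigma'$ at the death end.

The sequence is *optimal* if $\sum_i w(z_i)$ is minimum.

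In [14], the condition at an open birth says that $[z_b]$ is the nonzero class in the kernel of $H_p(E\setminus\{\sigma\})\to H_p(E)$. The two forms agree, since this kernel being nonzero means that no $(p+1)$-cycle of $E$ contains $\sigma$. As in [14], the intervals and their end data are part of the input.

## 4 Computation

Throughout this section, $K$ is a weak $(p+1)$-pseudomanifold with $n$ simplices.

### 4.1 Ordinary case

We first replace $w$ by $(n+1)w+1$. This preserves strict inequalities between weights of cycles, so sets that are optimal for the new weights are optimal for the old ones. All weights are now positive.

#### 4.1.1 Overview

Fix a birth value $b$ and contract all edges of $G$ with $\varphi>b$. We call the resulting vertices *nodes*. The *age* of a node is the largest value of $\varphi$ on its vertices. The *groups* are obtained in the same way from $b^-$, so each group is a union of nodes and also has an age.

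Cycles in $U(b,d)$ are the cuts that avoid all nodes older than $d$. For a single $d$, we could merge those nodes into one sink and read the optimal cycles from a Gomory–Hu tree. The difficulty is that there may be $\Theta(n)$ values of $d$.

We isolate this as a graph problem. The input is a connected graph $H$ with positive weights, a root $r$, and disjoint classes of *terminals* $T_1,\dots,T_q$ not containing $r$. A vertex set is *$i$-admissible* if it avoids $r$ and $T_1,\dots,T_{i-1}$.

For each $i$ we output a tree $\Theta_i$ rooted at $r$. Its other vertices are the terminals in $T_i$ and some auxiliary vertices. Each non-root vertex $x$ comes with an $i$-admissible set $S_x$ such that

$$S_x\cap T_i=D_x\cap T_i.$$

The algorithm halves the list of classes. It finds disjoint sets around the younger terminals with two properties: no older class needs to cut through them, and no younger class needs to leave them.

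#### 4.1.2 Pseudocode

**Algorithm 1** (Ordered cuts). Discard empty classes, and stop if none is left.

1. If $q=1$, return a Gomory–Hu tree of $H$ rooted at $r$, with $S_x=D_x$.
2. Let $h=\lfloor q/2\rfloor$. Form $H'$ by merging $T_1,\dots,T_h$ into $r$, and compute a Gomory–Hu tree of $H'$.
3. For each terminal $x$ in $T_{h+1}\cup\dots\cup T_q$, take a subtree that is a minimum $x$–$r$ cut of $H'$. Let $X_1,\dots,X_k$ be the maximal sets among these. They are disjoint and cover those terminals. Each $X_j$ is a minimum $x_j$–$r$ cut of $H'$ for some terminal $x_j\in X_j$.
4. Form $H_0$ from $H$ by contracting each $X_j$ to a non-terminal vertex. Recurse on $H_0$ with classes $T_1,\dots,T_h$, and use the result for $i\le h$.
5. For each $j\geq1$, form $H_j$ from $H$ by merging everything outside $X_j$ into $r$. Recurse on $H_j$ with classes $T_i\cap X_j$, $i>h$. For each $i>h$, obtain $\Theta_i$ by gluing the returned trees at $r$.

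Sets returned by recursive calls are regarded as subsets of $V(H)$. They keep their cut weights and remain admissible.

**Algorithm 2** (Optimal persistent basis). For each birth value $b$ of a finite interval, do the following.

1. Compute the nodes, the groups and their ages.
2. For each finite age $d>b$, let $T_d$ be the set of nodes of age $d$. Run Algorithm 1 on the graph of nodes, with these classes in order of decreasing age. The root is the node containing $\infty$.
3. For each $d$, give the edge of $\Theta_d$ from $x$ to its parent the weight $c(S_x)$. Form a multigraph $M_d$ from $\Theta_d$ as follows. For each group of age $d$, identify its terminals in $T_d$ with one another. Identify the terminals in $T_d$ that belong to older groups with the root.
4. Compute a maximum spanning tree of $M_d$. For each edge outside this tree, from $x$ to its parent, output $\partial S_x$ as a cycle for $[b,d)$.

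#### 4.1.3 Correctness of the algorithm

Proposition 1 shows that the sets $S_x$ are sufficient candidates. Propositions 2 and 3 justify the selection among them, and Proposition 4 bounds the running time.

**Proposition 1.** *For every $i$-admissible set $S$, the set $S\cap T_i$ is a sum of sets $S_x\cap T_i$ with $x\in\Theta_i$ and $c(S_x)\le c(S)$.*

*Proof.* We use induction on $q$. For $q=1$, apply (3). Each $D_x$ in that sum is a minimum cut between two vertices that $S$ separates, so $c(D_x)\le c(S)$.

Let $q>1$ and $i\le h$, and consider one set $X=X_j$.

- If $x_j\in S$, then $S\cap X$ is an $x_j$–$r$ cut of $H'$. Hence $c(S\cap X)\ge c(X)$, and (1) gives $c(S\cup X)\le c(S)$.
- If $x_j\notin S$, then $X\setminus S$ is such a cut. Hence $c(X\setminus S)\ge c(X)$, and (2) gives $c(S\setminus X)\le c(S)$.

So we may replace $S$ by $S\cup X$ or by $S\setminus X$ without increasing its weight. This does not change $S$ on $r$, on $T_1,\dots,T_h$, or on any other $X_{j'}$. After doing so for every $j$, we have an $i$-admissible set of $H_0$ with the same intersection with $T_i$. The induction hypothesis applies.

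Now let $i>h$. Then $S$ avoids $r$ and $T_1,\dots,T_h$, so $S\cup X_j$ is an $x_j$–$r$ cut of $H'$. Hence $c(S\cup X_j)\ge c(X_j)$, and (1) gives $c(S\cap X_j)\le c(S)$. The set $S\cap X_j$ is admissible in $H_j$. Since the $X_j$ are disjoint and cover $T_i$,

$$S\cap T_i=\sum_j (S\cap X_j)\cap T_i .$$

Apply the induction hypothesis to each term. ∎

**Proposition 2.** *The space $U(b,d)$ consists of the cycles $\partial S$ with $S$ a union of nodes of age at most $d$. The map $\partial S\mapsto S\cap T_d$ induces an isomorphism $Q(b,d)\cong\mathbb Z_2^{T_d}/W$, where $W$ is spanned by the sets $g\cap T_d$ for the groups $g$ of age $d$.*

*Proof.* We have $\partial S\in B_d$ exactly when $\varphi\le d$ on $S$. We have $\partial S\in Z_b$ exactly when no edge with $\varphi>b$ leaves $S$. This proves the first claim.

In the same way, $U(b,d^-)$ is spanned by the nodes of age less than $d$, so it is the kernel of $\partial S\mapsto S\cap T_d$. The space $U(b^-,d)$ is spanned by the groups of age at most $d$, so its image is $W$. ∎

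**Proposition 3.** *Let $J$ be a set of edges of $\Theta_d$. The cycles $\partial S_x$ indexed by $J$ form a basis of $Q(b,d)$ if and only if the edges outside $J$ form a spanning tree of $M_d$.*

*Proof.* Let $V'$ be the set of non-root vertices of $\Theta_d$. Let $W'\subseteq\mathbb Z_2^{V'}$ be spanned by $W$ and the singletons of the auxiliary vertices. Proposition 2 identifies $Q(b,d)$ with $\mathbb Z_2^{V'}/W'$ and sends $\partial S_x$ to the class of $D_x$.

By (3), the sets $D_x$ form a basis of $\mathbb Z_2^{V'}$, and the coordinates of a set in this basis are the tree edges that it cuts. The members of $W'$ are exactly the unions of non-root vertices of $M_d$. In these coordinates, $W'$ is therefore the cut space of the connected multigraph $M_d$.

The coordinate vectors indexed by $J$ form a basis modulo $W'$ exactly when $W'$ projects isomorphically onto the coordinates outside $J$. This projection is injective exactly when the edges outside $J$ meet every nonempty cut, that is, connect $M_d$. It is then bijective exactly when their number is $|V(M_d)|-1$. ∎

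**Proposition 4.** *On a graph with $m$ edges and polynomially bounded weights, Algorithm 1 takes $m^{1+o(1)}$ time.*

*Proof.* We delete loops and merge parallel edges in every call. The recursion has depth $O(\log m)$. At each depth, a terminal belongs to at most one call.

A non-root vertex passes to exactly one child call, and a call creates at most one new vertex per terminal. So the total number of non-root vertices at any depth is $O(m\log m)$. An edge that avoids the root passes to at most one child as an edge avoiding the root. A call has at most one root edge per non-root vertex. The graphs at any depth therefore have total size $O(m\log m)$.

All Gomory–Hu trees needed at one depth come from a single computation on these graphs glued at their roots. Indeed, weights are positive, so the side of a minimum $x$–$r$ cut containing $x$ is connected and lies within one of the glued graphs. The tree thus splits at $r$ into Gomory–Hu trees of the individual graphs. All other work is near-linear in the total size. ∎

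**Theorem 1.** *For a filtered weak $(p+1)$-pseudomanifold whose finite intervals have $L\ge1$ distinct birth values, Algorithm 2 computes an optimal persistent basis in $L\cdot n^{1+o(1)}$ time. It returns the weight of every cycle, and a data structure that lists any chosen cycle $z$ in $O(|z|+\log n)$ time.*

*Proof.* By Proposition 2, the admissible sets for $T_d$ correspond exactly to the cycles in $U(b,d)$. By Proposition 1, for every $\lambda$, the candidates $\partial S_x$ of weight at most $\lambda$ span the same subspace of $Q(b,d)$ as all cycles of weight at most $\lambda$.

By Proposition 3, Step 4 selects a minimum-weight basis among the candidates. A minimum-weight basis of a matroid contains, for each $\lambda$, a basis of the elements of weight at most $\lambda$. Hence the output is optimal.

The birth values are found by union–find on the edges of $G$ in decreasing order of $\varphi$. When an edge $e$ joins two components and the smaller of their ages is $d>\varphi(e)$, it records an interval $[\varphi(e),d)$. Each birth value then costs $n^{1+o(1)}$ time by Proposition 4. The trees $\Theta_d$ come from the leaf calls, so their total size is $O(n\log n)$.

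To list cycles, store each merged edge as a pair of pointers to the edges it replaces. Number each leaf tree in preorder, so that $S_x$ becomes an interval of numbers. The edges with exactly one end in that interval are found by two three-sided range queries in a priority search tree [21]. Expanding their pointers gives $\partial S_x$ in the stated time. ∎

The same algorithm applies when births are rounded and deaths are left unchanged.

**Corollary 1.** *Let $\varphi$ take values in $[0,1]$, and let $0<\eta\le1$. In $n^{1+o(1)}/\eta$ time one can compute cycles, represented as in Theorem 1, with the following property. Given any optimal persistent basis, its finite intervals $[b',d)$ of length at least $\eta$ can be matched to distinct computed cycles. The cycle matched to $[b',d)$ first appears within $\eta$ of $b'$, first bounds at $d$, and is no heavier than the given cycle of that interval.*

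*Proof.* Run Algorithm 2 for the multiples $b$ of $\eta$ in $[0,1]$, with $b^-=b-\eta$. Propositions 2 and 3 hold unchanged. For each $d>b$, we obtain an optimal basis of

$$Q_\eta(b,d)=U(b,d)\big/\big(U(b-\eta,d)+U(b,d^-)\big).$$

Each of its cycles lies in $K_b$ but not in $K_{b-\eta}$, and first bounds at $d$.

By Proposition 6 in Section 7, the given cycles of the intervals $[b',d)$ with $b-\eta<b'\le b$ form another basis of $Q_\eta(b,d)$. Match the two bases in order of weight. Every finite interval of length at least $\eta$ is included, since rounding its birth up gives $b<d$. ∎

### 4.2 Levelset case

The minimum cuts of [14] run over all levels that an interval spans. We show that the work strictly between the endpoints can be done once, for all intervals. All four types are treated together.

#### 4.2.1 Overview

Two $p$-simplices of $R_i$ are called adjacent if they share a coface in $R_i$. A *piece* is a connected class under this relation. A chain $y$ *uses* a piece if it contains a coface of one of its simplices.

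Suppose $\partial y$ avoids a piece $P$ and $y$ uses $P$. Then $y$ contains all cofaces of $P$, and every simplex of $P$ has two cofaces. For a piece whose simplices all have two cofaces, let $\zeta(P)$ be the least weight of a cut in its dual graph that puts the cofaces in $\Delta_i$ on the source side and those in $\Delta_{i+1}$ on the sink side. Put $\zeta(P)=\infty$ for other pieces. One minimum cut on a graph of size $O(n)$ yields all these cuts.

For a given interval, call a $(p+1)$-chain $y\subseteq C_b\cup\dots\cup C_d$ *feasible* if:

- $\partial y$ lies in the union of those of $E,E'$ that belong to closed ends;
- $\sigma\in\partial y$ at a closed birth, while $\sigma\in y$ and $y\cap(R_{b-1}\cup\Delta_b)\subseteq E$ at an open birth;
- the symmetric condition holds at the death end.

Its *cost* is $w(\partial y)+\sum\zeta(P)$, where the sum is over the pieces of $R_b,\dots,R_{d-1}$ that $y$ uses.

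**Proposition 5.** *The least cost of a feasible chain equals the weight of an optimal sequence of levelset persistent cycles.*

*Proof.* Given a sequence, put $y=\sum_i A_i$. Then $\partial y=z_{b-1}+z_d$, and these two cycles share no $p$-simplex. Also, $y$ agrees with $A_i$ on $\Delta_i$, with $A_b$ on $R_{b-1}$, and with $A_d$ on $R_d$. So $y$ is feasible.

Let $P\subseteq R_i$ be a used piece with $b\le i<d$. The chain $A_i$ contains the cofaces of $P$ in $\Delta_i$ and none of those in $\Delta_{i+1}$. Hence $z_i\cap P=\partial A_i\cap P$ has weight at least $\zeta(P)$. The cost of $y$ is therefore at most $\sum_i w(z_i)$.

Conversely, let $y$ be feasible. For $b\le i<d$, let $z_i$ be the union of the minimum cuts of the used pieces of $R_i$. Let $z_{b-1}=\partial y\cap E$ at a closed birth and $z_{b-1}=0$ at an open birth, and define $z_d$ symmetrically.

Distribute the simplices of $y$ among the chains $A_i$ as follows.

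- Put $y\cap\Delta_i$ into $A_i$.
- Put $y\cap R_{b-1}$ into $A_b$, and $y\cap R_d$ into $A_d$.
- For a used piece of $R_i$, $b\le i<d$, put the source side of its cut into $A_i$ and the sink side into $A_{i+1}$.

On such an $R_i$, both $\partial A_i$ and $\partial A_{i+1}$ equal $z_i$. On $\Delta_i$ we have $\partial A_i=\partial y$. Likewise $\partial A_b=\partial y$ on $R_{b-1}$, and $\partial A_d=\partial y$ on $R_d$. Thus $\partial A_i=z_{i-1}+z_i$ for all $i$.

It follows that $z_{i-1}$ and $z_i$ have equal boundaries. They share no vertex, except possibly the critical vertex when $b=d$. A single vertex is not a boundary, so both are cycles. The end conditions follow from feasibility, and $\sum_i w(z_i)$ is the cost of $y$. ∎

For $b<d$, call $R_b\cup\Delta_{b+1}\cup\dots\cup\Delta_{d-1}\cup R_{d-1}$ the *middle*. Join two $(p+1)$-simplices when they share a $p$-face in the middle. A feasible chain contains each resulting component either entirely or not at all.

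The *summary* $\Sigma(b,d)$ records how these components partition the $(p+1)$-simplices of $\Delta_b\cup\Delta_d$. For each component that meets $\Delta_b\cup\Delta_d$, it also records a price. The price is $\infty$ if the component has a $p$-face in the middle with only one coface. Otherwise it is the sum of $\zeta$ over the component's pieces in the middle. Components that do not meet $\Delta_b\cup\Delta_d$ can be omitted from an optimal chain.

Let $n_i=|C_i|$, so that $\sum_i n_i\le2n$. The summary $\Sigma(i,i+1)$ can be computed directly in $O(n_i+n_{i+1})$ time. For $b<s<d$, we obtain $\Sigma(b,d)$ from $\Sigma(b,s)$, $\Sigma(s,d)$ and the $p$-simplices of $\Delta_s$ by a graph search in $O(n_b+n_s+n_d)$ time.

#### 4.2.2 Pseudocode

**Algorithm 3** (All levelset intervals).

1. Compute all values $\zeta(P)$ and their cuts.
2. Compute summaries recursively on a range $I$ of indices, initially $\{1,\dots,m\}$. Choose $s$ in the middle third of $I$ with $n_s$ smallest. Moving outward from $s$, compute $\Sigma(b,s)$ and $\Sigma(s,d)$ for all $b<s<d$ in $I$. Combine them for every interval with endpoints in $I$, $b<d$ and $b\le s\le d$. Recurse on both sides of $s$.
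3. For each interval, build the dual graph of $R_{b-1}\cup\Delta_b\cup\Delta_d\cup R_d$. Merge into $\infty$ the cofaces in $\Delta_{b-1}\cup\Delta_{d+1}$ and the simplices forbidden by an open end. Edges allowed in $\partial y$ keep their weights, and the others get infinite weight. If $b<d$, contract each class of $\Sigma(b,d)$ and join it to $\infty$ by an edge whose weight is its price.
4. Make $\infty$ a sink. At an open end, make the marked simplex ($\sigma$ or $\sigma'$) a source. At a closed end, try both ways of making one end of its dual edge a source and the other a sink. Return the best of the at most four minimum cuts, skipping inconsistent choices.

#### 4.2.3 Correctness of the algorithm

**Theorem 2.** *Suppose that at most $\mu$ interval endpoints lie at any critical value. In $\mu\cdot n^{1+o(1)}$ total time, Algorithm 3 computes the optimal weight of every levelset interval and an implicit optimal sequence. Each sequence can then be listed in time linear in the size of its chain $y$.*

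*Proof.* The finite cuts in Step 4 correspond to the feasible chains whose middle components all reach $\Delta_b\cup\Delta_d$. The weight of such a cut is the cost of its chain. Correctness follows from Proposition 5. A search through the middle recovers $y$, and the stored cuts of its pieces give the remaining cycles.

For a range $I$, write $N_I=\sum_{i\in I}n_i$. The choice of $s$ gives $|I|\,n_s=O(N_I)$. Extending the summaries outward costs $O(N_I+|I|\,n_s)=O(N_I)$. At most $\mu|I|$ intervals are handled in this call, each in $O(n_b+n_s+n_d)$ time, for a total of $O(\mu N_I)$. The recursion has depth $O(\log n)$, so Step 2 costs $O(\mu n\log n)$.

The graph for one interval has size $O(n_b+n_d)$. These sizes sum to $O(\mu n)$. Replace infinite weights by a sufficiently large integer. Gluing all the graphs at their sources and at their sinks reduces Step 4 to one minimum cut of that total size. ∎

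## 5 Optimality of the running time

In the *orthogonal vectors* problem, we are given $u_1,\dots,u_L$ and $v_1,\dots,v_N$ in $\{0,1\}^D$. The question is whether some $u_i$ and $v_j$ have disjoint supports.

Under SETH, no algorithm solves this in $O(N^{2-\varepsilon})$ time for $L=N$ and $D=\lceil\log^2N\rceil$, for any $\varepsilon>0$ [23]. Splitting the first list into blocks shows that $O((LN)^{1-\varepsilon})$ time is also impossible for $L=\lceil N^\gamma\rceil$, for any fixed $0<\gamma\le1$.

**Theorem 3.** *Fix $p\ge2$, $0<\gamma\le1$ and $\varepsilon>0$. Under SETH, no algorithm computes the weights of an optimal persistent basis in $O((nL)^{1-\varepsilon})$ time for triangulated balls in $\mathbb R^{p+1}$ with $L=n^{\gamma-o(1)}$ birth values. This holds even if the intervals are pairwise disjoint, and the task is only to decide whether a given basis, whose cycles each have $O(\log^2n)$ simplices, is optimal.*

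*Proof.* We may assume that no $v_j$ is zero. Put $F_k=\sum_j v_j(k)$. Take a box of unit cubes $(x,k,h)$ with $1\le x\le L+N$, $1\le k\le D$ and $h\in\{0,1\}$. The cubes $(\cdot,k,0)$ form *row* $k$. The cubes $(L+j,\cdot,1)$ form *column* $j$.

Assign weights to the squares as follows.

| Square | Weight |
|---|---|
| the side of $(x,k,0)$ facing smaller $x$ | $F_k$ |
| between $(L+j,k,0)$ and $(L+j,k,1)$ | $v_j(k)$ |
| between consecutive cubes of column $j$ | $D$ |
| the top of $(L+j,1,1)$ | $\lVert v_j\rVert_1-1$ |
| all others | $0$ |

For $i\le L$, let $I_i=\{k:u_i(k)=0\}$. The *chamber* $\Omega_i$ consists of all cubes $(i,k,1)$ and the cubes $(i,k,0)$ with $k\in I_i$. Its *door* is the top of $(i,1,1)$.

Let $d_i=2(L-i)+2$ and $b_i=d_i-1$. Set $\varphi=d_i$ on the cubes of $\Omega_i$ and on the squares between them. Set $\varphi=b_i$ on its door, and $\varphi=0$ on all remaining cells.

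Proposition 2 depends only on the dual graph, and it shows that the barcode in dimension two consists of the $L$ intervals $[b_i,d_i)$. The persistent cycles of the $i$-th interval are the cycles $\partial S$ with $S\supseteq\Omega_i$ and $S\cap\Omega_{i'}=\varnothing$ for $i'<i$. One of them is $\partial\Omega_i$. It has $O(D)$ squares and weight $2\Phi_i$, where $\Phi_i=\sum_{k\in I_i}F_k$.

We claim that $\partial\Omega_i$ is optimal if and only if $u_i$ is orthogonal to no $v_j$. Let $\kappa_j=\sum_{k\in I_i}v_j(k)$. Then $\sum_j\kappa_j=\Phi_i$, and $\kappa_j=\lVert v_j\rVert_1$ exactly when $u_i$ and $v_j$ are orthogonal.

Suppose there is no such $j$. We route $2\Phi_i$ units of flow from $\Omega_i$ to the outside of the box. Along each row $k\in I_i$, send $F_k$ units toward smaller $x$ and out of the box. Send another $F_k$ units toward larger $x$, passing one unit up into each column $j$ with $v_j(k)=1$. Column $j$ receives $\kappa_j\le\lVert v_j\rVert_1-1$ units, which leave through the top of $(L+j,1,1)$. This flow respects the weights, so every persistent cycle has weight at least $2\Phi_i$.

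Suppose instead that $u_i$ is orthogonal to $v_j$. Let $S$ consist of $\Omega_i$, column $j$, and the cubes $(x,k,0)$ with $x>i$ and $k\in I_i$. Then $\partial S$ is a persistent cycle of weight

$$\Phi_i+\sum_{j'\ne j}\kappa_{j'}+(\kappa_j-1)=2\Phi_i-1.$$

This proves the claim.

To obtain a simplicial complex, divide each cube into six tetrahedra in the standard way. Triangles and tetrahedra inherit $\varphi$ from the cell containing their interior. Edges and vertices get the value $0$. Both triangles of a square receive its weight. Triangles interior to a cube receive a weight larger than the total weight of all other triangles. The barcode is unchanged, no optimal cycle splits a cube, and all relevant weights double. The complex has $n=\Theta(ND)$ simplices and is built in near-linear time. This proves the case $p=2$.

To raise $p$ by one, take a cone. The cone over a simplex inherits its value and weight, while the base and the apex get value and weight $0$. The dual graph only gains edges to $\infty$ of weight and value $0$, so the argument is unaffected. ∎

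**Remark 2.** Breaking the ties in $\varphi$ does not change the persistent cycles of these $L$ intervals. With $\gamma=1$, Theorem 3 thus gives a lower bound of $n^{2-o(1)}$ for the simplex-wise problem of [13]. After scaling $\varphi$ to $[0,1]$, it also shows that the factor $1/\eta$ in Corollary 1 cannot be improved polynomially.

## 6 Necessity of the manifold-like assumption

The *nearest codeword* problem can be stated as follows. Given a binary matrix $M$ with rows $1,\dots,\ell$ and columns $0,\dots,k$, minimize the Hamming weight of $Mx$ subject to $x_0=1$. It is NP-hard to approximate within any constant factor [3].

**Theorem 4.** *Let $X$ be a fixed compact polyhedron, and let $p\ge1$. Exactly one of the following cases occurs.*

1. *Every triangulation of $X$ is a weak $(p+1)$-pseudomanifold, so Theorem 1 applies to all of them.*
2. *Some triangulation is not. Then nearest codeword reduces in polynomial time to finding an optimal persistent $p$-cycle for one finite interval on a triangulation of $X$. The reduction preserves the optimum and all approximation ratios.*

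*Proof.* In the second case, fix a triangulation $K^0$ in which three $(p+1)$-simplices share a $p$-face. We call their union a *book*. We first encode $M$ in a two-dimensional book.

**The book.** Take the unit grid on $[0,3k+5]\times[0,2\ell]$ as a *floor*. Let *row* $\rho$ be the segment $[1,3k+4]\times\{2\rho-1\}$. Join consecutive rows by vertical segments, alternately on the right and on the left. Extend the two free ends horizontally to the boundary. The result is a simple path $\Gamma$ that cuts the floor into two disks.

Attach a *wall* $\Gamma\times[0,2]$, which has a lower and an upper square over each edge of $\Gamma$. The floor and the wall together form three disks glued along $\Gamma$.

**The subcomplex.** We select a set $Y$ of squares. An edge is called *heavy* if it has weight $\ell+1$. To *tie* two adjacent squares means to make their common edge heavy. Edges not mentioned below have weight $0$.

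- For each column $j$ of $M$, select the floor squares in the strip $[3j+1,3j+2]\times[0,2\ell]$. They form *wire* $j$. Tie consecutive ones.
- For each row $\rho$, select the upper wall squares over it. Make the left edge of the first one heavy, and give the right edge of the last one weight $1$. Tie consecutive ones, except at abscissa $3j+3$ when $M_{\rho j}=1$.
- When $M_{\rho j}=1$, let $e$ and $e'$ be the edges of row $\rho$ over $[3j+2,3j+3]$ and $[3j+3,3j+4]$. Make both heavy. Select the floor square just below $e$, and tie it to wire $j$. Select the two floor squares just above $e$ and $e'$, and tie them together. Select the lower wall squares over $e$ and $e'$, and tie each to the upper square above it.

Consider a chain in $Y$ whose boundary contains no heavy edge. Every tie has exactly two cofaces in $Y$, so tied squares have equal coefficients. In particular, wire $j$ has a single coefficient $x_j$.

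Along the wall over row $\rho$, the coefficient starts at $0$. When $M_{\rho j}=1$, the three cofaces of $e$ force the floor square above $e$ to carry the current coefficient plus $x_j$. The two cofaces of $e'$ return this sum to the wall. Hence the last upper square carries $(Mx)_\rho$.

So these chains correspond bijectively to the vectors $x$, and the weight of the boundary is the Hamming weight of $Mx$. Every other chain has a boundary of weight more than $\ell$. Dividing each square by a heavy diagonal preserves these facts. Let $\tau$ be a triangle of wire $0$.

**Passing to $X$.** For $p>1$, join the entire construction with a $(p-2)$-simplex $\theta$. Give $e*\theta$ the weight of the edge $e$, and give all other $p$-simplices weight $0$. Replace $Y$ and $\tau$ by their joins with $\theta$. The correspondence between chains and vectors is unchanged.

We now have a triangulation of the book of $K^0$ in which each face of the book is a subcomplex. Extend it over the remaining simplices of $K^0$ in order of increasing dimension, coning each triangulated boundary from a new vertex. This gives a triangulation of $X$ of polynomial size.

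Set $\varphi(\tau)=1$. Set $\varphi=0$ on the rest of the closure of $Y$, and $\varphi=2$ elsewhere. The book contains no nonzero $(p+1)$-cycle. Therefore $Q(0,1)$ has dimension one, and the persistent cycles of $[0,1)$ are the cycles $\partial S$ with $\tau\in S\subseteq Y$.

Those without a heavy simplex correspond to the vectors with $x_0=1$, and the weights agree. Any other persistent cycle is heavier than every such solution. ∎

## 7 Connection to interval decomposition

We now justify Definition 2. The argument is standard; compare [10]. To include infinite intervals, set $B_\infty=Z_p(K)$, and let $\infty^-$ be the last value of $\varphi$.

**Proposition 6.** *Assign cycles in $U(b,d)$ to each interval $[b,d)$. They generate an interval decomposition of the persistence module if and only if, for each interval, they form a basis of $Q(b,d)$. In that case, for $d>b$, the cycles of the intervals $[b',d)$ with $b-\eta<b'\le b$ form a basis of $Q_\eta(b,d)$.*

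*Proof.* Any two chains of subspaces of a finite-dimensional vector space have a common adapted basis. Choose one for $(Z_b)$ and $(B_d)$. Label each basis vector by the first $b$ with $z\in Z_b$ and the first $d$ with $z\in B_d$. Then $U(b,d)$ is spanned by the vectors whose labels are at most $(b,d)$ in both coordinates. Those labeled exactly $(b,d)$ form a basis of $Q(b,d)$.

Replace these vectors, for each label, by any other subset of $U(b,d)$ that is a basis of $Q(b,d)$. The change of basis is block triangular, so the new basis is again adapted. Thus $H_p(K_a)=Z_a/B_a$ has as a basis the vectors with $b\le a<d$, which gives an interval decomposition. The claim about $Q_\eta$ is read from the same adapted basis.

Conversely, suppose the assigned cycles generate an interval decomposition. By uniqueness of the barcode, the number assigned to $[b,d)$ is $\dim Q(b,d)$. Suppose a nonempty sum of them lay in $U(b^-,d)+U(b,d^-)$. Its class in $H_p(K_{d^-})$ would then come from $H_p(K_{b^-})$. That image is spanned by the generators born before $b$, which contradicts the independence of the generators alive at $d^-$. ∎

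If $\varphi$ is injective, at most one vector of the adapted basis has birth label $b$, and at most one has finite death label $d$. When $[b,d)$ is an interval, these are the same vector. A cycle in $U(b,d)$ is therefore nonzero in $Q(b,d)$ exactly when it is born at $b$ and first bounds at $d$. This is the definition used in [13].
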